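\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bs{\backslash}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{On multiple points of knot diagrams in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that colorings of regions determine the higher dimensional analogue of the crossing number. Color the regions of a diagram as in the Dehn presentation, and its sheets by the knot quandle. For $n\geq 3$, the least number of $(n+1)$-fold points in a diagram of an $n$-dimensional link equals the least length of a cycle in the resulting homology class. For knotted surfaces, the same formula gives the triple point number after stabilization by unknotted tori. For knotted spheres, we identify the class with a Hurewicz class in a loop space.
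\end{abstract}

\maketitle

\section{Introduction}
Niebrzydowski \cite{N1} colored the regions of knot diagrams using ternary operations modeled on the Dehn presentation. He predicted that such colorings, and a homology theory for them, would be most useful for knotted surfaces and for knots of higher dimension. The homology has since been constructed \cite{N2,NOO}. Here we determine exactly how much the homology of region colorings says about the size of a diagram.

A generic projection to $\R^{n+1}$ of a closed oriented $n$-manifold $K\subset\R^{n+2}$ has finitely many $(n+1)$-fold points. Let $\mu(K)$ be their least number over the isotopy class of $K$. This is the crossing number for $n=1$, and the triple point number for $n=2$. When the diagram is colored, its $(n+1)$-fold points form a cycle whose homology class is an invariant \cite{CJKLS,FRS,PR}. This gives lower bounds for $\mu$, and it is the method by which triple point numbers have been computed \cite{SS,Sat}; see the account in \cite{Ino}. The matching upper bounds have come from diagrams drawn case by case.

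We color the regions by the knot group and the sheets by the knot quandle. Let $[K]$ be the resulting class, and let $\|K\|$ be the least number of terms in a cycle representing it. Our main result is that the lower bound $\|K\|$ is attained.

\begin{theorem}\label{main}
Let $K\subset\R^{n+2}$ be a closed oriented $n$-manifold.
\begin{enumerate}
\item[(a)] If $n\geq 3$, then $\mu(K)=\|K\|$.
\item[(b)] If $n=2$, then $\|K\|$ is the least triple point number of a surface obtained from $K$ by connected sums with unknotted tori.
\end{enumerate}
\end{theorem}

In particular, for $n\geq3$ the number $\mu$ cannot increase under a map of degree one. For spheres, the vanishing of $[K]$ is a question of classical homotopy theory. Let $G$ be the group of a knotted sphere $K$, and let $Y$ be obtained from the classifying space $BG$ by attaching a $2$-cell along a meridian. The classifying map of the exterior extends, by the projection $S^n\times D^2\to D^2$, to a map $\alpha\colon S^{n+2}\to Y$.

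\begin{theorem}\label{criterion}
Let $K\subset\R^{n+2}$ be a knotted sphere.
\begin{enumerate}
\item[(a)] If $n\geq3$, then $K$ has a diagram without $(n+1)$-fold points if and only if the adjoint $S^{n+1}\to\Omega Y$ of $\alpha$ is null-homologous.
\item[(b)] If $n=2$, then some connected sum of $K$ with unknotted tori has a diagram without triple points if and only if the fundamental class of the $4$-manifold obtained by surgery on $K$ vanishes in $H_4(G)$.
\end{enumerate}
\end{theorem}

We also show that the region colors are necessary: Theorem \ref{main} fails for ordinary quandle homology.

The inequality $\mu(K)\geq\|K\|$ is known in substance; Przytycki and Rosicki \cite{PR} constructed the cycles in all dimensions. To our knowledge, the reverse inequality is new. Kawauchi \cite{Kaw} studied the removal of triple points by $1$-handles and found obstructions to it, and Ogasa \cite{Oga} studied $n$-knots whose projections have only double points. Our cancellation of multiple points is a relative of the $r$-fold Whitney trick of Mabillard and Wagner \cite{MW}, which needs codimension at least three, whereas the sheets of a diagram have codimension one.

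In Sections \ref{colorings} and \ref{class} we define the colorings and the class $[K]$. Section \ref{handles} concerns the effect of handles on a diagram, and Section \ref{cancel} contains the proof of Theorem \ref{main}. In Section \ref{compute} we prove Theorem \ref{criterion} and give examples.

\section{Colorings of multiple points}\label{colorings}
We work in the smooth category, with $n\geq2$. A {\it link} is a closed oriented $n$-dimensional submanifold $K$ of $\R^{n+2}=\R^{n+1}\times\R$, of any topology and with any number of components. It is a {\it knot} if it is a sphere. Let $\pi$ be the projection to $\R^{n+1}$, and let $t$ be the last coordinate. The {\it regions} are the components of $\R^{n+1}\setminus\pi(K)$. We write $\ell_u$ for the line $\{u\}\times\R$, traversed downwards, and view it as a loop in $S^{n+2}=\R^{n+2}\cup\{\infty\}$ based at $\infty$.

Near $p\in K\cap\ell_u$, write $K$ as the zero set of a submersion $f$ to $\R^2$. The {\it order} of $p$ is the order of vanishing of $f|\ell_u$ at $p$. It is one exactly when $\pi|K$ is an immersion at $p$. The {\it multiplicity} of $u$ is the sum of the orders of the points of $K\cap\ell_u$. We will use the following consequence of Rolle's theorem.
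\begin{enumerate}
\item[(R)] If a vector valued function of one variable vanishes to order $l$ at a point, then all $C^\infty$-close functions have at most $l$ zeros near that point, counted with their orders.
\end{enumerate}

\begin{definition}
A point $u$ is a {\it multiple point} if $\ell_u$ meets $K$ in exactly $n+1$ points, all of order one, and the corresponding sheets of $\pi(K)$ meet transversally at $u$. The link is {\it regular} if every point of multiplicity at least $n+1$ is a multiple point. We let $\mu(K)$ be the least number of multiple points of a regular link isotopic to $K$.
\end{definition}

By (R), a regular link has finitely many multiple points, and small perturbations preserve both regularity and the number of these points. The presence on $\ell_u$ of a point of order at least $l$ imposes $2l-1$ conditions on $u$. So a generic link is regular, by the multijet transversality theorem \cite{GG}. Thus stricter notions of a generic projection give the same number $\mu(K)$.

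Let $N$ be a tubular neighborhood of $K$, and let $G=\pi_1(S^{n+2}\setminus K,\infty)$. The {\it knot quandle} $Q$ consists of the homotopy classes of paths in $S^{n+2}\setminus K$ from $\infty$ to $N\setminus K$, with the end free to move in $N\setminus K$. The group $G$ acts on $Q$ from the left. There is one orbit for each component, and the stabilizers are the peripheral subgroups. Each $x\in Q$ determines a positive meridian $m_x\in G$, with $m_{gx}=gm_xg^{-1}$ and $m_xx=x$. We recall \cite{Joy,FR} that $Q$, with the operation $y*x=m_xy$, is a finitely presented quandle, and that
\begin{equation}\label{pres}
G=\langle\, m_x\ (x\in Q)\mid m_xm_ym_x^{-1}=m_{m_xy}\,\rangle .
\end{equation}

\begin{definition}
Suppose that $\ell_u$ meets $K$ in points $p_1,\ldots,p_k$ of order one, listed from the top. The sheet through $p_i$ projects to a hypersurface $y_i=0$. We choose the sign of $y_i$ so that going down past $p_i$ on the side $y_i>0$, and returning on the side $y_i<0$, gives a positive meridian. Deform $\ell_u$ so that it passes each $p_i$ on the negative side. Let $g\in G$ be the class of this loop, and let $x_i\in Q$ be the class of its initial part ending near $p_i$. The {\it color} of $u$ is
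\[\col(u)=(x_1,\ldots,x_k;g).\]
The {\it sign} $\epsilon(u)$ of a multiple point is the sign of the Jacobian of $(y_1,\ldots,y_{n+1})$ at $u$.
\end{definition}

For $k=0$ we get the color $g$ of a region. For $k=1$ we call $x_1$ the color of the sheet; crossing it in the positive direction changes the region color from $g$ to $m_{x_1}g$. The four regions at a double point have colors $a=g$, $b=m_{x_1}g$, $c=m_{x_1}m_{x_2}g$ and $d=m_{x_2}g$. Hence $c=ba^{-1}d$, which is the ternary Dehn relation of \cite{N1}.

\begin{definition}
Let $C_k$ be the abelian group generated by the tuples $(x_1,\ldots,x_k;g)\in Q^k\times G$, where the {\it degenerate} tuples, those with $x_i=x_{i+1}$ for some $i$, are set equal to zero. The boundary of a tuple is
\begin{multline*}
\sum_{i=1}^k(-1)^{i-1}\big[(x_1,\ldots,x_{i-1},m_{x_i}x_{i+1},\ldots,m_{x_i}x_k;m_{x_i}g)\\
-(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_k;g)\big].
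\end{multline*}
The {\it length} $|z|$ of a chain is the sum of the absolute values of its coefficients in the basis of nondegenerate tuples.
\end{definition}

This is the quandle complex with region colors in $G$. Forgetting $g$ gives the ordinary quandle complex of \cite{CJKLS}, up to the order of the entries. If $x\mapsto m_x$ is injective, a tuple is determined by the region colors $g,\ m_{x_k}g,\ \ldots,\ m_{x_1}\cdots m_{x_k}g$, which are the data used in the ternary homology of \cite{N2}.

\section{The fundamental class}\label{class}
We construct $[K]$ in a way that does not need Roseman moves. Let $A$ be the group generated by $G$ and by symbols $x^s$, for $x\in Q$ and $s\in\R$, with the relations
\[x^sx^{s'}=x^{s+s'},\qquad x^1=m_x,\qquad gx^sg^{-1}=(gx)^s.\]
Choose an element $x$ in each orbit of $Q$, and let $P$ be its stabilizer. The element $m_x$ is central in $P$ and has infinite order. The group $A$ arises from $G$ by amalgamating it with each of the groups $(P\times\R)/\langle(m_x,-1)\rangle$ along $P$. By the normal form theorem for amalgams, every element of $A$ has a unique expression
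\[x_1^{s_1}\cdots x_k^{s_k}g,\qquad 0<s_i<1,\quad x_i\neq x_{i+1}.\]

Letting $(s_1,\ldots,s_k)$ range over $[0,1]^k$, we get a cube in $A$ for every tuple. On the face $s_i=0$ the letter $x_i$ disappears. On the face $s_i=1$ the factor $m_{x_i}$ can be moved to the right end. The cube of a degenerate tuple factors through the addition of two coordinates. By induction on $k$, the nondegenerate cubes make $A$ a countable CW complex in which each expression $x_1^{s_1}\cdots x_k^{s_k}g$ defines a continuous map from $\R^k$ to the $k$-skeleton. Thus $A$ is a connected topological group, and its cellular chain complex is $C$. It is a normalized version of the monoid of Clauwens \cite{Cla}.

Let $N'\subset N$ be a thinner open tubular neighborhood. Choose a $1$-form $\omega$ on $N$ that is closed on $N\setminus N'$ and has integral $1$ over the positive meridians there. Given a smooth loop $\lambda$ based at $\infty$, choose successive subarcs $\lambda_1,\ldots,\lambda_k$ that lie in $N$, have their ends outside $N'$, and cover the part of $\lambda$ in $N'$. Replace each $\lambda_i$ by an arc $\lambda_i'$ in $N\setminus N'$ that is homotopic to it in $N$, relative to the ends. Let $g$ be the class of the new loop, and let $x_i$ be the class of its initial part up to the start of $\lambda_i'$. Put
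\[\hol(\lambda)=x_1^{s_1}\cdots x_k^{s_k}g,\qquad s_i=\int_{\lambda_i}\omega-\int_{\lambda_i'}\omega .\]

This does not depend on the choices. Two choices of $\lambda_i'$ differ by meridians. Inserting a positive one lowers $s_i$ by $1$, and multiplies $g$ and the later $x_j$ by $m_{x_i}$, so the product is unchanged. The product is also unchanged if we split $\lambda_i$ at a point outside $N'$, or add a subarc lying in $N\setminus N'$. Any two systems of subarcs are related in this way. One system can be used for all nearby loops, so $\hol$ is continuous on smooth families of loops.

\begin{definition}
The map $u\mapsto\hol(\ell_u)$ is equal to $1$ for large $u$, so it gives a map $\hol_K\colon S^{n+1}\to A$. The {\it fundamental class} $[K]\in H_{n+1}(C)$ is the image of $[S^{n+1}]$. We let $\|K\|$ be the least length of a cycle in this class.
\end{definition}

The forms $\omega$ make up a convex set, and tubular neighborhoods are unique up to isotopy. So $[K]$ does not depend on these choices.

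We say that $K'$ {\it dominates} $K$ if there is a degree one map $\varphi$ of $S^{n+2}$ that fixes $\infty$, is transverse to $K$, and satisfies $\varphi^{-1}(K)=K'$, with matching normal orientations.

\begin{lemma}\label{natural}
If $K'$ dominates $K$, then $\varphi_*[K']=[K]$ and $\|K'\|\geq\|K\|$. In particular, $\|K\|$ is an isotopy invariant.
\end{lemma}
\begin{proof}
Take $N$ thin, and pull back $N$, $N'$ and $\omega$ by $\varphi$. Then $\varphi$ induces maps of the groups, the quandles and the groups $A$, and $\varphi_*\hol_{K'}(u)=\hol(\varphi\circ\ell_u)$. A homotopy from $\varphi$ to the identity, fixing $\infty$, deforms this map to $\hol_K$. On chains, $\varphi_*$ takes tuples to tuples, so it does not increase length.
\end{proof}

\begin{lemma}\label{cycle}
If $K$ is regular, then $[K]$ is represented by $\sum_u\epsilon(u)\col(u)$, where $u$ runs over the multiple points. Hence $\mu(K)\geq\|K\|$.
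\end{lemma}
\begin{proof}
Take disjoint small cubes $\{|y_i|\leq\eta\}$ around the multiple points. Let $f\colon N\to D^2$ be a normal coordinate, and put $N'=\{|f|<\delta\}$. At a point of order $l$, the function $|f|^2$ vanishes to order $2l$ along the line. By (R) and compactness, for small $\delta$ every line that is not over the interior of a cube meets $N'$ in at most $n$ intervals. Its image under $\hol$ therefore lies in the $n$-skeleton.

Over the cube around $u$, take the $\lambda_i$ to be short vertical segments near the $n+1$ sheets, and the $\lambda_i'$ to be detours on the negative sides. There $\hol_K=x_1^{s_1}\cdots x_{n+1}^{s_{n+1}}g$, where $\col(u)=(x_1,\ldots,x_{n+1};g)$. The function $s_i$ is $0$ on the face $y_i=-\eta$, and $1$ on the face $y_i=\eta$. The linear homotopy from $s_i$ to $(y_i+\eta)/2\eta$ preserves these conditions, so it keeps the boundary of the cube in the $n$-skeleton. Thus the cube contributes $\epsilon(u)\col(u)$ to the cellular cycle.
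\end{proof}

\section{Handles}\label{handles}
A {\it $j$-handle} on $K$ is an embedded $D^j\times D^{n+1-j}$ that meets $K$ in $\partial D^j\times D^{n+1-j}$. Its {\it core} is $D^j\times0$. Surgery along the handle replaces $\partial D^j\times D^{n+1-j}$ by $D^j\times\partial D^{n+1-j}$. We always require the orientation of $K$ to extend over the result.

Given a $1$-handle, follow a path from $\infty$ to the core, and continue along the core to either end. This gives two elements $x,y\in Q$, and every pair of elements arises from some handle. The handle is {\it trivial} if $x=y$; this does not depend on the path. The next lemma collects standard facts, see \cite{Boy} for $n=2$.

\begin{lemma}\label{one}
Let $K'$ result from $K$ by surgery along a $1$-handle.
\begin{enumerate}
\item[(a)] The quandle and the group of $K'$ are obtained from $Q$ and $G$ by imposing $x=y$ and $m_x=m_y$. The colors of lines that miss a neighborhood of the handle correspond under the quotient maps.
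\item[(b)] If the handle is trivial, then $K'$ is the connected sum of $K$ with an unknotted $S^1\times S^{n-1}$. In particular, surgery along a $2$-handle turns $K'$ into a link isotopic to $K$.
\item[(c)] Suppose that $K=K_0\cup\partial B$, where $B$ is an $(n+1)$-ball disjoint from $K_0$, and that the core joins $K_0$ to $\partial B$ and misses the interior of $B$. Then $K'$ is isotopic to $K_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $n\geq2$, paths and their homotopies can be pushed off the core. By van Kampen's theorem the surgery identifies $m_x$ with $m_y$. It either merges the stabilizers of $x$ and $y$, if they are in different orbits, or adds to the stabilizer of $x$ an element taking $x$ to $y$. This gives (a).

Homotopic cores are isotopic, since $n+2\geq4$. The thickening of a core is determined by a unit normal field that is prescribed at the ends by the orientation, and $\pi_1(S^n)=0$. So $K'$ depends only on the homotopy class of the core. If $x=y$, the core is homotopic to a short arc parallel to $K$, which gives (b). In (c) we can choose the thickening so that, together with $B$, it forms a ball meeting $K_0$ in a disc. Pushing the disc across this ball gives the isotopy.
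\end{proof}

The following lemma is the place where dimensions $2$ and $3$ differ.

\begin{lemma}\label{thin}
Let $K$ be regular, and consider a $j$-handle on $K$, where either $j=1$, or $j=2$ and $n\geq3$. The surgery can be performed, up to isotopy, so that the result is regular, agrees with $K$ over a neighborhood of the multiple points of $K$, and has no other multiple points. If $j=1$, we can also keep $K$ unchanged over a neighborhood of a given arc that meets $\pi(K)$ in finitely many points.
\end{lemma}
\begin{proof}
By general position, we can move the core $\Delta$ off the lines over the multiple points and, if $j=1$, off the lines over the arc. All further changes take place over a small neighborhood of $\pi(\Delta)$.

Put $d=n+1-j$. Choose coordinates $(v,w,h)\in\R^j\times\R^d\times\R$ near $\Delta$, and put $\rho=1-|v|^2$, so that
\[K=\{h=0,\ \rho=0\},\qquad \Delta=\{h=0,\ w=0,\ \rho\geq0\}.\]
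Let $\chi(w)\geq0$ be a radial bump function with small support, equal to $1$ near $0$. For small $\varepsilon>0$, the surgery is realized by
\[K_\varepsilon=\{h=0,\ \rho|w|^2=\varepsilon\chi(w)\}.\]
As $\varepsilon\to0$, the links $K_\varepsilon$ accumulate on $K\cup\Delta$, and converge smoothly to $K$ away from $\Delta$. Near $\Delta$, their defining submersions converge smoothly to $F=(h,\rho|w|^2)$. Define the {\it weight} of a point of $K\setminus\Delta$ to be its order, and the weight of a point of $\Delta$ to be the order of vanishing of $F$ along the vertical line. By (R) and compactness, it suffices to arrange that every line meeting $\Delta$ has total weight at most $n$.

Move $K$ and the chart together by a generic small diffeomorphism. The table shows how many conditions on $u$ are imposed by a point on $\ell_u$. A dot denotes the derivative along the line.
\[
\begin{array}{l|c|c}
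\text{point} & \text{conditions} & \text{weight}\\ \hline
K\setminus\Delta,\ \text{of order } l & 2l-1 & l\\
\operatorname{int}\Delta,\ \dot h\neq0 & d & 1\\
\operatorname{int}\Delta,\ \dot h=0,\ \dot w\neq0 & d+1 & 2\\
\partial\Delta,\ \dot h\neq0 & d+1 & 1\\
\partial\Delta,\ \dot h=0,\ \dot w\neq0,\ \dot\rho\neq0 & d+2 & \leq3
\end{array}
\]
By multijet transversality, the total number of conditions on any line meeting $\Delta$ is at most $n+1$. The cases not listed need at least $2d+1$ conditions in $\operatorname{int}\Delta$, and at least $d+3$ in $\partial\Delta$. Both numbers exceed $n+1$, so these cases do not occur. In each row the weight is at most the number of conditions, and for a point of $\Delta$ it is smaller by at least $d-1$. Hence a line meeting $\Delta$ has total weight at most $(n+1)-(d-1)=j+1\leq n$.
\end{proof}

\section{Cancelling multiple points}\label{cancel}
A {\it stabilization} of $K$ is a link obtained from it by isotopies and by surgeries along trivial $1$-handles. By Lemma \ref{one}(a) it has the same group and quandle, and we keep the letters $G$ and $Q$ for them. Each lemma in this section replaces a regular link by a regular stabilization. The multiple points that are not mentioned keep their colors and signs, and no others are created.

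\begin{lemma}\label{bubbles}
Let $V$ be an open ball in a region of color $g$. Let $B_1,\ldots,B_r\subset V$ be round balls whose boundaries are co-oriented and in general position, and let $x_1,\ldots,x_r\in Q$. We can add to the diagram the spheres $\partial B_i$, at decreasing heights, together with thin tubes. The new multiple points are those of the spheres, and the tubes can be made to avoid them and a given arc that meets the diagram in finitely many points.

The colors over $V$, away from the tubes, are as follows. If the deformed line passes through the balls numbered $i_1<\cdots<i_q$, then its class is
\[m_{x_{i_1}}^{\pm1}\cdots m_{x_{i_q}}^{\pm1}g,\]
where the exponent is $+1$ if the inside of the ball is its positive side. The entry of the color that belongs to the sheet $\partial B_i$ is obtained by applying to $x_i$ the product of those factors that have index less than $i$.
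\end{lemma}
\begin{proof}
Add to $K$ the boundaries of the flat discs $B_i\times\{-i\}$, oriented according to their co-orientations. In the quandle of the enlarged link, let $z_i$ be the class of a path that descends in $V\times\R$ to the $i$th sphere and avoids all the discs. Passing through the $i$th disc contributes $m_{z_i}^{\pm1}$, so the stated formulas hold with $z_i$ in place of $x_i$. Now join the $i$th sphere to $K$ by a $1$-handle that avoids the discs and identifies $z_i$ with $x_i$, using Lemma \ref{thin}. By Lemma \ref{one}, the result is isotopic to $K$ and has the required colors.
\end{proof}

\begin{lemma}\label{boundary}
For any tuple $\tau=(x_1,\ldots,x_{n+2};g)$ and either sign, we can add multiple points whose signed colors are the terms of $\pm\partial\tau$.
\end{lemma}
\begin{proof}
The unbounded region has color $1$. Adding one sphere to a region of color $g'$ creates a region of color $m_x^{\pm1}g'$, for any chosen $x$ and exponent. Repeating this, we obtain a region of color $g$.

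Let $y_1,\ldots,y_{n+2}$ be the coordinate functions on the unit sphere $S^{n+1}\subset\R^{n+2}$. Project stereographically from a point where they are all negative. The hemispheres $y_i\geq0$ become round balls $B_i$. Put a small copy of this configuration in our region, with the insides positive, and apply Lemma \ref{bubbles}. The new multiple points are the images of the vectors $\pm e_i$. The point $-e_i$ is outside $B_i$, so its color is $\tau$ with $x_i$ omitted. The point $e_i$ is inside $B_i$, so its color is the other face in the $i$th term of $\partial\tau$. The sign of $\pm e_i$ is $\pm(-1)^{i-1}$, up to an overall sign, which we can reverse by reflecting the configuration.
\end{proof}

\begin{lemma}\label{degenerate}
A multiple point with a degenerate color can be removed.
\end{lemma}
\begin{proof}
Suppose that $x_i=x_{i+1}$. Use $y=(y_1,\ldots,y_{n+1})$ as coordinates on a small ball $U$ around the point. After a change of coordinates on each vertical line, the two sheets are $\{t=1,\ y_i=0\}$ and $\{t=-1,\ y_{i+1}=0\}$, and the other sheets miss $U\times[-2,2]$. In $U\times[-2,2]$, the link is then given by
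\[t^2-1=0,\qquad L(y,t):=\pm(1+t)y_i\pm(1-t)y_{i+1}=0.\]
We choose the two signs so that these equations induce the given orientation on both sheets. Let $\psi\geq0$ be a radial bump function on $U$, with $\psi(0)>1$, that has $1$ as a regular value and decreases with $|y|$. Replace the first equation by
\[t^2-1+\psi(y)=0.\]

The hypersurface $L=0$ is a family of hyperplanes through $y=0$, one for each $t$. Inside it, we have joined the discs $t=\pm1$ by a standard tube around the segment $y=0$. This is surgery along a $1$-handle whose core is the vertical segment between the two sheets. The handle identifies $x_i$ with $x_{i+1}$, so it is trivial.

The modified part contributes at most $2$ to the multiplicity of any $y$. If it contributes $2$, then the affine function $L(y,\cdot)$ has two zeros or a double zero, and so $y_i=y_{i+1}=0$. Multiplicity $n+1$ also needs the other $n-1$ sheets, which forces $y=0$. But $t^2-1+\psi(0)$ has no zeros.
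\end{proof}

\begin{lemma}\label{tubes}
Let $\gamma$ be an embedded arc from $u_0$ to $u_1$ whose interior lies in a region.
\begin{enumerate}
\item[(a)] Suppose that $u_0$ and $u_1$ have multiplicity one and lie on sheets of the same color. Suppose that $\gamma$ is transverse to these sheets, and is on the positive side of both or on the negative side of both. Then a change near $\gamma$ makes a slight prolongation of $\gamma$ disjoint from the diagram.
\item[(b)] Suppose that $u_0$ and $u_1$ are multiple points with equal colors and opposite signs, and that near each of them $\gamma$ is the ray $y_1=\cdots=y_{n+1}\leq0$. Then $u_0$ and $u_1$ can be removed.
\end{enumerate}
\end{lemma}
\begin{proof}
In (b), put $k=n+1$, and fix an isomorphism $(L_1,\ldots,L_k)$ from $\R^n$ to the space of vectors with coordinate sum zero. The equations
\[y_i=s(s-1)+L_i(z),\qquad i=1,\ldots,k,\]
define coordinates $(s,z)\in\R\times\R^n$ near $u_0$, where $s$ is near $0$, and near $u_1$, where $s$ is near $1$. The derivative of $s(s-1)$ has opposite signs at $0$ and $1$, and $\epsilon(u_0)=-\epsilon(u_1)$. So the two charts induce the same orientation, and they extend to a chart around $\gamma=[0,1]\times0$. In (a) we get such a chart with $k=1$ and $L_1=0$, after changing the sign of $y_1$ at both ends if necessary. There is no orientation condition in this case, because $z$ can be reflected at one end.

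The heights of the sheets, given near the two ends, extend over the chart to functions that are in the same strict order. A change of coordinates on each vertical line makes them constants $t_1>\cdots>t_k$. Restrict to $|z|\leq\delta$ and rescale $z$. Over a cylinder $W=[-\eta,1+\eta]\times D^n$, the link now consists of the sets
\[\{t=t_i,\ s(s-1)+\delta L_i(z)=0\},\qquad i=1,\ldots,k,\]
where $\delta>0$ is as small as we wish.

Fix a function $\Phi$ on $W$ that is equal to $s(s-1)$ near $\partial W$ and is positive on the axis $z=0$. We require that $0$ be a regular value, and that the zero set consist of the discs $s=0$ and $s=1$ joined by a tube around the axis. Replace the above sets by
\[\{t=t_i,\ \Phi(s,z)+\delta L_i(z)=0\}.\]
For small $\delta$, this is surgery along $k$ handles with cores $\gamma\times\{t_i\}$. The lines over the interior of $\gamma$ miss the original link. Hence the $i$th handle identifies the $i$th entries of $\col(u_0)$ and $\col(u_1)$, and it is trivial.

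In (a), the new diagram misses the axis. In (b), all the new points have order one. At a point of multiplicity $n+1$ all the $L_i(z)$ would be equal, so that $z=0$ and $\Phi(s,0)=0$. This is impossible.
\end{proof}

Two multiple points with the same color need not be adjacent to a common region. We remedy this using the presentation \eqref{pres}.

\begin{lemma}\label{pair}
Two multiple points with equal colors and opposite signs can be removed.
\end{lemma}
\begin{proof}
After a small perturbation of the link, the points of multiplicity at least two form a set of codimension at least two. Choose an embedded arc $\gamma$ between the two multiple points that ends as in Lemma \ref{tubes}(b), and otherwise crosses the diagram transversally at points of multiplicity one. Record each crossing by a letter $x^{\pm1}$ in the free group on $Q$, according to the color of the sheet and the direction of crossing. Write these letters from right to left. The regions at the two ends of $\gamma$ have the same color, so the word becomes trivial in $G$ under $x\mapsto m_x$.

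We can change this word in three ways, at any place.
\begin{enumerate}
\item[(1)] We can insert $x^{-1}x$ or $xx^{-1}$. To do this, add a small sphere centered on $\gamma$ by Lemma \ref{bubbles}.
\item[(2)] We can insert $x^{-1}(m_xy)^{-1}xy$. Apply Lemma \ref{bubbles} to two overlapping balls with positive insides, with $x_1=x$ and $x_2=y$. Place them so that $\gamma$ enters $B_2$, enters $B_1$, leaves $B_2$, and leaves $B_1$. The four sheets that it crosses have colors $y$, $x$, $m_xy$ and $x$. Placing the balls in the opposite order along $\gamma$ inserts the inverse word.
\item[(3)] We can delete $x^{-1}x$ or $xx^{-1}$, by Lemma \ref{tubes}(a).
\end{enumerate}
Since $n\geq2$, none of these operations creates a multiple point. By \eqref{pres}, finitely many of them reduce the word to the empty word. Then Lemma \ref{tubes}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
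We may assume that $K$ is regular. By Lemmas \ref{cycle}, \ref{one} and \ref{thin}, a trivial handle does not change $[K]$. So every stabilization $K'$ satisfies $\mu(K')\geq\|K'\|=\|K\|$.

Let $z$ be a cycle of length $\|K\|$ in the class $[K]$. By Lemma \ref{cycle}, the difference $z-\sum_u\epsilon(u)\col(u)$ is a sum of terms $\pm\partial\tau$. Add the corresponding multiple points by Lemma \ref{boundary}. The signed colors of all the multiple points now add up to $z$ in $C_{n+1}$. Remove the degenerate ones by Lemma \ref{degenerate}, and remove pairs of opposite ones by Lemma \ref{pair}. The nondegenerate tuples are a basis of $C_{n+1}$, so exactly $|z|$ points remain. We have found a regular stabilization $K'$ with $\|K\|$ multiple points. Together with Lemma \ref{one}(b), this proves (b).

If $n\geq3$, then by Lemma \ref{one}(b) we can return from $K'$ to the isotopy class of $K$ by a sequence of surgeries along $2$-handles. By Lemma \ref{thin}, these can be performed without changing the number of multiple points. This proves (a).
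\end{proof}

Combining Theorem \ref{main} with Lemma \ref{natural}, we obtain the following.

\begin{corollary}
If $n\geq3$ and $K'$ dominates $K$, then $\mu(K')\geq\mu(K)$.
\end{corollary}

\section{Computing the fundamental class}\label{compute}
Let $G$, $Q$ and $A$ belong to a knot of any dimension at least two. Fix $x\in Q$ and put $m=m_x$. The peripheral subgroup is $\langle m\rangle$, so $Q=G/\langle m\rangle$. The space $Y=BG\cup_mD^2$ is simply connected, and $H_i(Y)=H_i(G)$ for $i\geq2$. Since $H_2(G)=0$, the space $Y$ is $2$-connected.

Loop space models for coverings of rack spaces appear in work of Clauwens \cite{Cla} and Nosaka \cite{Nos}, and parts (a) and (b) below are variants of those results. We give a direct proof because we need to locate the fundamental class.

\begin{lemma}\label{loop}
\begin{enumerate}
\item[(a)] There is a weak homotopy equivalence $\Omega Y\to A$.
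\item[(b)] The ordinary quandle homology satisfies $H^Q_{j+1}(Q)\cong H_j(A)$ for $j\geq0$.
\item[(c)] Let $\beta\colon S^{n+2}\to Y$ be a based map that is transverse to the center of the $2$-cell, and let $K'$ be the preimage of the center. Then $\beta$ induces maps from the group and the quandle of $K'$ to $G$ and $Q$. They take $[K']$, up to sign, to the class of the adjoint of $\beta$ in $H_{n+1}(\Omega Y)\cong H_{n+1}(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_0=EG\times_GA$, where $(gp,ga)\sim(p,a)$. Lift the meridian circle to a path $\tilde m\colon[0,1]\to EG$ with $\tilde m(1)=m\tilde m(0)$. Then $\theta\mapsto[\tilde m(\theta),x^\theta]$ is a section of $E_0$ over this circle. Use it to glue $D^2\times A$ to $E_0$. We obtain a principal $A$-bundle $E\to Y$, and we claim that $E$ is weakly contractible.

Since $G$ permutes the cells of $A$ freely, $E_0$ is weakly equivalent to $G\bs A$. The attaching map becomes $(\theta,a)\mapsto Gx^\theta a$. Define $e\colon C_j\to C_{j+1}$ by
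\[e(x_1,\ldots,x_j;g)=(x,x_1,\ldots,x_j;g).\]
We have $e^2=0$, $em=me$, and $\partial ez=(m-1)z-e\partial z$, where $G$ acts on all the entries of a tuple from the left. The boundary map
\begin{equation}\label{bd}
H_j(A)=H_{j+2}(E,E_0)\longrightarrow H_{j+1}(E_0)=H_{j+1}(G\bs A)
\end{equation}
is induced by $e$, followed by the projection to the coinvariants $C_G$.

Since $Q=G/\langle m\rangle$, this map of chains is onto the positive degree part of $C_G$, and its kernel is $J=eC+(m-1)C$. Let $M$ be spanned by the nondegenerate tuples that do not begin with $x$, including those of degree $0$. It is a free $\Z[m^{\pm1}]$-module, and $J=eM\oplus(m-1)M$. By the formula for $\partial e$, the differential maps $eM$ isomorphically onto $J/eM$. So $J$ is acyclic, and \eqref{bd} is an isomorphism for all $j\geq0$.

It follows that $E$ is acyclic. Its fundamental group is a quotient of the abelian group $\pi_1(A)$, so it is trivial. This proves the claim, and (a). Inversion identifies $G\bs A$ with $A/G$, whose cellular complex is the ordinary quandle complex. So \eqref{bd} also gives (b).

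For (c), we may assume that $\beta$ maps each normal disc of $K'$ onto the $2$-cell, and the rest of the sphere to $BG$. It then induces the stated maps. Choose a $1$-form on $D^2$ that equals $d\theta$ near the boundary circle $\R/\Z$, and let $\omega$ be its pullback. We lift paths to $E$ as follows. Over $BG$ we keep the coordinate $a$ in $EG\times A$ constant. Over $D^2$ we multiply the coordinate in $D^2\times A$ on the left by $x^{-s}$, where $s$ is the integral of the form along the path. The two rules agree over the boundary circle.

Transport along a loop of class $g$ in $BG$ is left multiplication by $g^{-1}$. Comparing the transports along $\lambda_i$ and $\lambda_i'$ in the definition of $\hol$, we see that transport along $\beta\circ\lambda$ is left multiplication by $\beta_*\hol(\lambda)^{-1}$. Applied to the lines $\ell_u$, this shows that the connecting map $\pi_{n+2}(Y)\to\pi_{n+1}(A)$ takes $\beta$ to $\pm\beta_*\hol_{K'}$.
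\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Apply Lemma \ref{loop}(c) to $\beta=\alpha$. It identifies $\pm[K]$ with the class of the adjoint of $\alpha$, so (a) follows from Theorem \ref{main}(a).

Let $n=2$. Since $Y$ is $2$-connected, the homology suspension $H_3(\Omega Y)\to H_4(Y)=H_4(G)$ is an isomorphism. It takes the class of the adjoint to $\alpha_*[S^4]$. This is also the class of the surgered manifold, since both are the image of the fundamental class of the exterior in $H_4(BG,S^1)$. Now (b) follows from Theorem \ref{main}(b).
\end{proof}

\begin{corollary}
Let $K$ be a knot of dimension $n\geq3$, with $H_i(G)=0$ for $3\leq i\leq n+2$. Then $\mu(K)=0$. In particular, this holds if $G$ is isomorphic to the group of a classical knot.
\end{corollary}
\begin{proof}
The space $Y$ is $(n+2)$-connected, so $\alpha$ is null-homotopic.
\end{proof}

Next we give a family of links for which $\|K\|$ has a closed formula. Let $K$ be regular, with components numbered $1,\ldots,r$. For a word $w=i_1\cdots i_{n+1}$ in which adjacent letters are distinct, let $\lk_w(K)$ be the signed number of multiple points whose sheets, from the top, belong to the components $i_1,\ldots,i_{n+1}$. For $n=2$ these are the triple linking numbers. By Lemmas \ref{one} and \ref{thin}, finitely many $1$-handles turn any link into one whose quandle has exactly $r$ elements, without changing these numbers.

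\begin{corollary}
If the quandle of $K$ has one element for each component, then $\|K\|=\sum_w|\lk_w(K)|$. For $n\geq3$, this sum is therefore $\mu(K)$.
\end{corollary}
\begin{proof}
Here $G$ is free abelian on $m_1,\ldots,m_r$. Let $R$ be the graded ring generated by $e_1,\ldots,e_r$ in degree one, with the relations $e_i^2=0$. Let $\partial_i$ be its graded derivation with $\partial_ie_j=\delta_{ij}$. Then $C=\Z[G]\otimes R$ and $\partial=\sum_i(m_i-1)\otimes\partial_i$.

The $\partial_i$ anticommute, and $\partial_i(e_jb)+e_j\partial_ib=\delta_{ij}b$. Hence $R=\ker\partial_1\oplus e_1\ker\partial_1$, and $\ker\partial_1$ is preserved by $\partial_j$ and $e_j$ for $j>1$. Continuing in this way, we get
\[R=\bigoplus_{i_1<\cdots<i_q}e_{i_1}\cdots e_{i_q}R_0,\qquad R_0=\bigcap_i\ker\partial_i.\]
So $C$ is the tensor product of $R_0$ with the Koszul complex of the elements $m_i-1$. It follows that $[K]$ is represented by $1\otimes b$ for some $b\in R_0$. The map $C\to R$ that sets each $m_i$ equal to $1$ kills boundaries and does not increase length. Therefore $\|K\|=|b|$. By Lemma \ref{cycle}, the coefficients of $b$ are the numbers $\lk_w(K)$.
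\end{proof}

Finally, we show that the regions carry information that ordinary quandle homology does not see.

\begin{theorem}
For $n=2$ and for $n=3$, there is a connected link $K\subset\R^{n+2}$ whose knot quandle has $H^Q_{n+1}(Q)=0$, and yet $\mu(K)\geq\|K\|>0$.
\end{theorem}
\begin{proof}
Cappell and Shaneson \cite{CS} constructed knots of dimension $n+1$ whose group $G=\Z^{n+2}\rtimes\Z$ has the homology of $S^1\times S^{n+2}$. Let $Q$ and $Y$ belong to such a knot. Then $Y$ is $(n+1)$-connected and $\pi_{n+2}(Y)=\Z$. By Lemma \ref{loop}, we have $H^Q_{n+1}(Q)=H_n(\Omega Y)=0$ and $H_{n+1}(C)=\Z$.

Apply Lemma \ref{loop}(c) to a generator of $\pi_{n+2}(Y)$. We get an $n$-dimensional link $K'$, which we may take to be regular, and a map $Q'\to Q$ from its quandle that sends $[K']$ to a generator of $H_{n+1}(C)$. By adding distant round spheres, colored with generators of $Q$, we can make this map onto. Both quandles are finitely presented, so $Q$ is obtained from $Q'$ by finitely many identifications of pairs of elements. Realize them by $1$-handles as in Lemma \ref{thin}. The resulting link $K$ has quandle $Q$, so it is connected, and its group is $G$ by \eqref{pres}. By Lemma \ref{cycle}, the class $[K]$ is the image of $[K']$, which is not zero.
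\end{proof}

\section{Concluding remarks}
Region colors entered the proof at one essential point. Equality of the region colors of two multiple points is what allows us, in Lemma \ref{pair}, to bring the points to the boundary of a common region. With these colors included, no argument can improve on the homological lower bound for $\mu$ when $n\geq3$. For surfaces, any better lower bound must be sensitive to the addition of unknotted tori. Our proof does not remove these tori, since for $n=j=2$ the estimate in Lemma \ref{thin} allows triple points. It would be interesting to have a similar criterion for the existence of diagrams without $k$-fold points when $k\leq n$.

\end{document}
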